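\documentclass[a4paper]{article}
\usepackage[top=0.8in, bottom=0.8in, left=1in, right=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\m}{\mathbf{M}}
\newcommand{\g}{\mathbf{G}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\xa}{\mathtt{a}}
\newcommand{\xb}{\mathtt{b}}
\newcommand{\xA}{\mathtt{A}}
\newcommand{\xB}{\mathtt{B}}
\newcommand{\xF}{\mathtt{F}}
\DeclareMathOperator{\capa}{cap}

\title{A short proof of the basic properties\\ of the infinite critical-FK random map}
\author{Claude}
\date{Autonomous unpublished manuscript}

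\begin{document}
\maketitle

\begin{abstract}
Chen proved that, for every $q\in[0,\infty]$, critical Fortuin-Kasteleyn (cFK) random maps have a local limit which is self-dual, one-ended and recurrent, and that the limit maps have mutually singular laws. We give a short proof of this theorem. Apart from textbook facts, it uses only Sheffield's bijection and the Benjamini-Schramm theorem on planar graphs of bounded degree. It needs neither the recurrence criterion of Gurel-Gurevich and Nachmias nor an ergodic theorem for the random walk. The main observation is that the limit map is, up to subdivisions and pendant paths, a planar graph of maximal degree three in which the clusters of a one-dimensional percolation have been contracted.
\end{abstract}

\noindent\textbf{Keywords.} Random planar maps, Fortuin-Kasteleyn model, hamburger-cheeseburger bijection, local limits, recurrence.

\medskip\noindent\textbf{Mathematics Subject Classification (2020).} 60D05, 60K35, 05C81.

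\section{Introduction}

\paragraph{Planar maps.}
A \emph{planar map} is a connected multigraph drawn without crossings on the oriented sphere, considered up to deformation. We describe it by its half-edges, or \emph{darts}, and two permutations: $\alpha$ exchanges the two darts of each edge, and $\sigma$ sends a dart to the next one around its vertex. The vertices are the cycles of $\sigma$ and the faces are the cycles of $\sigma\alpha$. A map is \emph{rooted} by choosing a corner, which we identify with the dart that follows it. A \emph{subgraph-rooted map} $(\m,\g)$ is a rooted map $\m$ together with a subgraph $\g$ containing all its vertices. Its dual $(\m^\dagger,\g^\dagger)$ is the dual map, rooted at the same corner, together with the dual edges that do not cross $\g$.

\paragraph{Local limit.}
The \emph{ball} of radius $R$ of $(\m,\g)$ is the subgraph-rooted map induced by the vertices within distance $R$ of the root vertex. The distance $d_{\rm loc}$ between two subgraph-rooted maps is the infimum of $2^{-R}$ over the radii $R$ at which their balls agree. Let $\M$ be the completion of the set of finite subgraph-rooted maps for $d_{\rm loc}$. Random elements of $\M$ converge in distribution if their balls of each fixed radius do. An infinite map is \emph{one-ended} if the removal of finitely many vertices always leaves exactly one infinite component.

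\paragraph{cFK random map.}
Let $\M_n$ be the set of subgraph-rooted maps with $n$ edges, and let $\ell(\m,\g)$ be the number of interface loops between $\g$ and $\g^\dagger$. The cFK law on $\M_n$ is
\[
\QQ_n^{(q)}(\m,\g)\ \propto\ q^{\ell(\m,\g)/2},\qquad 0<q<\infty,
\]
extended to $q=0$ and $q=\infty$ by continuity. Our purpose is to reprove the following result.

\begin{thm}[Chen \cite{Che17}]\label{thm:main}
Let $q\in[0,\infty]$. As $n\to\infty$, the laws $\QQ_n^{(q)}$ converge weakly for $d_{\rm loc}$ to a law $\QQ_\infty^{(q)}$. A sample $(\m,\g)$ of this law has the following properties:
\begin{itemize}
\item it has the same distribution as $(\m^\dagger,\g^\dagger)$;
\item almost surely, $\m$ is one-ended and the simple random walk on $\m$ is recurrent;
\item distinct values of $q$ give mutually singular laws for $\m$.
\end{itemize}
\end{thm}

The proof in \cite{Che17} starts from Sheffield's encoding of the maps by words \cite{She16}, and so does ours. Its two longest parts concern recurrence and singularity. For recurrence, Chen shows that the root degree has an exponential tail and applies the theorem of Gurel-Gurevich and Nachmias \cite{GGN13}. That theorem was devised to overcome the bounded-degree hypothesis of Benjamini and Schramm \cite{BS01}. It replaces vertices by weighted trees and relies on a quantitative refinement of the circle packing argument of \cite{BS01}. (See \cite{Lee21} for another general criterion, and \cite{BL22} for a half-plane model treated by duality.) For singularity, Chen uses recurrence to prove an ergodic theorem for the map seen from the random walk.

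We show that the original, qualitative theorem of \cite{BS01} is enough. Like \cite{GGN13}, we split the vertices to make the degrees bounded, but we then \emph{forget} part of the information. We split each vertex into a path, in such a way that certain genuine edges of $\m$ become indistinguishable from the artificial ones. Inserting two letters in the word turns an artificial edge into a genuine one, at a fixed cost in probability. So, given the split graph, long runs of artificial edges are exponentially unlikely, and a first moment bound carries recurrence back to $\m$. To our knowledge this reduction is new, even for $q=1$, where $\m$ is the uniform infinite planar map. The first moment bound is a variant of an argument of Berger \cite[proof of Theorem 1.9]{Ber02}.

Singularity will take one paragraph and no random walk. We use the classical Radon-Nikodym argument by which distinct ergodic measures are singular (compare \cite[Section 4]{AL07}), and tell the laws apart by Chen's statistic, the probability that the root vertex is a leaf. For convergence and one-endedness the ideas are those of \cite[Section 4.2]{She16} and \cite{Che17}. We prove in a few lines the two facts on words that \cite{Che17} imports from \cite{She16}, and we need no separate construction of the limit at $q=\infty$.

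Section \ref{sec:prelim} records the symmetries of the model and two recurrence criteria. Section \ref{sec:words} treats the words. Section \ref{sec:maps} builds the map and the split graph, and proves Theorem \ref{thm:main}.

\section{More on maps and graphs}\label{sec:prelim}

\paragraph{Symmetries.}
Moving the root by $\sigma$, moving it by $\sigma\alpha$, and taking the dual are bijections of $\M_n$ that preserve $\ell$. Hence they preserve $\QQ_n^{(q)}$. The two root moves are homeomorphisms of $\M$. Duality is continuous at every map whose faces are finite, because a dual ball then involves only finitely many darts. Moving the root to a uniformly chosen dart also preserves $\QQ_n^{(q)}$, since exchanging the roots is a weight-preserving involution on maps with two roots.

\paragraph{Recurrence.}
For a function $f$ on the vertices of a connected, locally finite graph $\Gamma$, write $\En_\Gamma(f)=\sum_e \nabla f(e)^2$, where $\nabla f(e)$ is the difference of $f$ across the edge $e$. Given a vertex $o$, let $\capa(\Gamma)$ be the infimum of $\En_\Gamma(f)$ over finitely supported $f$ with values in $[0,1]$ and $f(o)=1$. By Dirichlet's principle, $\Gamma$ is recurrent if and only if $\capa(\Gamma)=0$ \cite[Chapter 2]{LP16}. In particular, recurrence survives the subdivision of edges and the attachment of finite pendant paths.

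\begin{thm}[{Benjamini and Schramm \cite[Theorem 1.1]{BS01}}]\label{thm:BS}
Let $\Gamma_n$ be random finite connected planar graphs with degrees bounded by a constant, each rooted at a uniform vertex. If they converge locally in distribution, then the limit is almost surely recurrent.
\end{thm}

Multiple edges are harmless here, since merging them changes energies by a bounded factor.

\begin{lemma}\label{lem:contract}
Let $H$ be a connected recurrent graph with degrees at most $3$. Fix a family of vertex-disjoint finite paths in $H$, and let $\omega$ be a random set of edges of these paths. Suppose that, for some $\rho<1$ and all $k$, any $k$ distinct edges all lie in $\omega$ with probability at most $\rho^k$. Then the graph $H/\omega$, obtained by contracting the edges of $\omega$, is almost surely recurrent.
\end{lemma}

\begin{proof}
Write $C_u$ and $C_e$ for the $\omega$-cluster of a vertex $u$ and of an edge $e\in\omega$, and $|C|$ for the number of vertices of a cluster. At most $k$ subpaths of length $k$ contain a given edge, so
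\[
\EE\big[\mathbf 1_{\{e\in\omega\}}|C_e|^2\big]\le K:=\sum_{k\ge1}k(k+1)^2\rho^k<\infty .
\]
Given a test function $f$ on $H$, define a test function on $H/\omega$ by $g(C)=\max_C f$. By Cauchy-Schwarz, $(g(C)-f(u))^2\le |C|\,\En_C(f)$ for $u\in C$. For an edge $uu'$, split $g(C_u)-g(C_{u'})$ into three differences through $f(u)$ and $f(u')$. As degrees are at most $3$, summing the squares gives
\[
\En_{H/\omega}(g)\le 3\En_H(f)+9\sum_u\big(g(C_u)-f(u)\big)^2
\le 3\En_H(f)+9\sum_{e\in\omega}|C_e|^2\,\nabla f(e)^2 .
\]
Take expectations, then the infimum over $f$. We get $\EE[\capa(H/\omega)]\le(3+9K)\capa(H)=0$.
\end{proof}

\section{Random words and their local limit}\label{sec:words}

\subsection{Matching of letters}

We use the inventory model of \cite{She16}, with the letters of \cite{Che17}. The letters $\xa$ and $\xb$ are \emph{burgers} (a hamburger and a cheeseburger), and $\xA,\xB,\xF$ are \emph{orders}. A finite word is read from left to right, and each burger is put on a stack. An $\xA$ removes the most recent hamburger in the stack, a $\xB$ the most recent cheeseburger, and an $\xF$ the most recent burger of either kind. An order that finds no suitable burger does nothing. If the order at position $k$ removes the burger from position $j$, we say that $j$ and $k$ are \emph{matched}, and write $\phi(j)=k$ and $\phi(k)=j$. A finite word is \emph{closed} if all its letters are matched.

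Orders prefer recent burgers, so the fate of a burger does not depend on the letters before it. Thus the matching is \emph{local}: whether $j<k$ are matched in $w$ depends only on the factor $w_{[j,k]}$. This defines the matching for words indexed by $\Z$. The \emph{stack at time $t$} consists of the burgers at positions less than $t$ that are not matched before $t$. A word indexed by $\Z$ is \emph{good} if all its letters are matched and each of its stacks contains infinitely many burgers of each kind.

Fix $p\in[0,1]$. Under $\PP$, let $W=(W_t)_{t\in\Z}$ have independent letters of law
\[
\theta(\xa)=\theta(\xb)=\tfrac14,\qquad \theta(\xA)=\theta(\xB)=\tfrac{1-p}4,\qquad \theta(\xF)=\tfrac p2 .
\]
The law of $W$ is ergodic under translation, and symmetric under the exchange $\xa\leftrightarrow\xb$, $\xA\leftrightarrow\xB$. The first half of the next lemma is \cite[Proposition 2.2]{She16}.

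\begin{lemma}\label{lem:good}
Almost surely, $W$ is good.
\end{lemma}

\begin{proof}
Translation invariance gives $\PP(\phi(0)=k)=\PP(\phi(0)=-k)$. Summing over $k\ge1$, we see that $W_0$ is as likely to be a matched burger as a matched order. It is also as likely to be a burger as an order. So it is an unmatched burger and an unmatched order with the same probability $\delta$. If $\delta>0$, then by symmetry and ergodicity there are almost surely unmatched burgers of both kinds at negative positions. Any order at time $0$ is then served, which contradicts $\delta>0$. Hence all letters are matched.

The stack at time $0$ is independent of $W_{[0,\infty)}$. It cannot have a finite size $N$ with positive probability, since the next $N+1$ letters could all be orders, and one would be unmatched. So it contains infinitely many hamburgers or infinitely many cheeseburgers. These two events are translation invariant and have the same probability, so both have probability one.
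\end{proof}

\subsection{Convergence of closed words}

Let $D_n$ be the event that $W_{[1,2n]}$ is closed, and let $U$ be an independent uniform point of $\{1,\dots,2n\}$.

\begin{prop}\label{prop:words}
For every $L\ge0$ and every word $u$ of length $2L+1$,
\[
\PP\big(L<U\le 2n-L,\ W_{[U-L,U+L]}=u\ \big|\ D_n\big)\ \xrightarrow[n\to\infty]{}\ \PP\big(W_{[-L,L]}=u\big).
\]
\end{prop}

\begin{proof}
We first show that $\PP(D_n)=e^{-o(n)}$. Fix $\varepsilon\in(0,1/3)$, and put $k=\lfloor\varepsilon n\rfloor$ and $m=2n-6k$. By Lemma \ref{lem:good}, the mean number of letters of the factor $W_{[2k+1,2k+m]}$ that are not matched within it is at most $2\sum_{j=1}^m\PP(|\phi(0)|\ge j)=o(n)$. So for large $n$, with probability at least $1/2$, there are at most $k$ such letters.

In that case, put $(\xa\xb)^k$ in front of the factor. All orders are now served, and an even number of burgers, at most $3k$, remain. Append exactly $4k$ letters, by emptying the stack from the top and then padding with burger-order pairs. For these orders use $\xF$ if $p\ge1/3$, and $\xA$ or $\xB$ otherwise. The result is a closed word of length $2n$, and each added letter has probability at least $1/6$. Thus $\PP(D_n)\ge\frac12 6^{-6\varepsilon n}$ for large $n$, and $\varepsilon$ is arbitrary.

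Now let $N$ count the occurrences of $u$ in $W_{[1,2n]}$. The two sides of the claimed limit are $\EE[N/2n\mid D_n]$ and $\lim\EE[N/2n]$. Changing one letter changes $N$ by at most $2L+1$, so the bounded differences inequality \cite{McD89} gives, for every $\varepsilon>0$,
\[
\PP\big(|N-\EE N|\ge 2\varepsilon n\ \big|\ D_n\big)\le \frac{2\exp\big(-4\varepsilon^2n/(2L+1)^2\big)}{\PP(D_n)}\ \longrightarrow\ 0 .
\]
Since $0\le N/2n\le1$, the proposition follows.
\end{proof}

\section{From words to maps}\label{sec:maps}

\subsection{Construction}\label{sub:construction}

Let $w$ be a closed word or a good word. Let $v(t)$ be the position of the most recent hamburger in the stack at time $t$. If there is none, which happens only for closed words, put $v(t)=\partial$. We define $(\m,\g)$ by three rules.
\begin{itemize}
\item The darts are the positions of $w$, and the edges are the matched pairs. That is, $\alpha=\phi$.
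\item The dart $t$ is attached to the vertex $v(t)$. The darts at a vertex follow each other cyclically in increasing order.
\item The edges of $\g$ are the pairs whose letters are $(\xa,\xA)$ or $(\xb,\xF)$.
\end{itemize}
For a closed word, this is Sheffield's construction written in terms of darts. The hamburger edges form a spanning tree whose contour is recorded by $w$, as in Mullin's bijection \cite{Mul67}. The subgraph $\g$ is this tree with the status of each $\xF$-edge reversed, as in Bernardi's work \cite{Ber08}.

\begin{thm}[{Sheffield \cite[Section 4]{She16}}]\label{thm:bij}
With the root at the first dart, $w\mapsto(\m,\g)$ is a bijection from the closed words of length $2n$ onto $\M_n$, and $\ell(\m,\g)-1$ is the number of letters $\xF$ in $w$.
\end{thm}

From now on $p=\sqrt q/(2+\sqrt q)$, with $p=1$ when $q=\infty$. A closed word of length $2n$ has $n$ orders, so for $0<p<1$ its probability is proportional to $(2p/(1-p))^{\ell-1}=\sqrt q^{\,\ell-1}$. Hence, given $D_n$, the word $W_{[1,2n]}$ encodes a map of law $\QQ_n^{(q)}$. This extends to $p\in\{0,1\}$ by continuity.

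Now let $w$ be good, and root its map at the dart $0$. We need three simple facts.

\smallskip\noindent\emph{(a) Vertices.} The vertices are the positions $x$ of the hamburgers. The first dart of $x$ is $x+1$ and its last dart is $\phi(x)$, so degrees are finite. The edge $\{x,\phi(x)\}$ joins $v(x)$ to $x$.

\smallskip\noindent\emph{(b) Connectivity and faces.} Hamburgers leave the stack in the reverse order of their arrival. Therefore
\[
\big(\sigma(t),\sigma\alpha(t)\big)=
\begin{cases}
(\phi(t)+1,\ t+1)&\text{if $t$ is on a hamburger edge},\\
(t+1,\ \phi(t)+1)&\text{if $t$ is on a cheeseburger edge}.
\end{cases}
\]
In both cases $v(t)$ and $v(t+1)$ are equal or adjacent, so $\m$ is connected. Exchanging the two kinds of burgers exchanges $\sigma$ and $\sigma\alpha$, so the faces are finite too.

\smallskip\noindent\emph{(c) Locality.} The darts at $x$ are determined by $w_{[x,\phi(x)]}$. Given $R$, let $L_R(w)$ be the least $L$ such that $[-L,L]$ contains every vertex $x$ of the ball of radius $R$, every dart at such a vertex, and the partners of these darts. If $L\ge L_R(w)$, any closed word containing the factor $w_{[-L,L]}$ has the same ball of radius $R$ around the central letter of this factor. Such closed words exist: add burgers in front and orders behind. So every ball of $(\m,\g)$ is a ball of a finite planar map, and $(\m,\g)\in\M$.

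\smallskip
We define $\QQ_\infty^{(q)}$ as the law of the map encoded by $W$.

\subsection{The split graph}\label{sub:split}

Let $w$ be good. Split every vertex $x$ of $\m$ into a path $P_x$, which runs through the darts of $x$ in increasing order. Call the edges of these paths \emph{links}. The resulting graph $\widehat\m$ has vertex set $\Z$, and its edges are the links and the pairs $\{t,\phi(t)\}$. It is connected and has degrees at most $3$. It is planar, because the splitting respects the cyclic orders. Contracting the links gives back $\m$.

Call an edge $\{x,\phi(x)\}$, and its two darts, \emph{soft} if
\[
w_{x-1}=w_x=\xa\quad\text{and}\quad w_{\phi(x)}=\xA .
\]
All other edges of $\m$ and all other darts are \emph{hard}. By (a), a soft edge joins the first dart of $P_{x-1}$ to the last dart of $P_x$. So the links and the soft edges together form disjoint paths, which we call \emph{chains}. They are finite, since a good word has no infinite run of $\xa$'s.

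We now forget the soft edges. Let $\h$ be the graph whose vertices are the hard darts, and whose edges are the hard edges together with a \emph{bond} between any two hard darts that are consecutive along a chain. It is obtained from $\widehat\m$ by suppressing vertices of degree two and deleting pendant paths. So $\h$ is connected and planar, its degrees are at most $3$, and its bonds form disjoint finite paths.

Let $\omega$ be the set of bonds whose ends are at the same vertex of $\m$. Only the first and last darts of a vertex can be soft, so a bond of $\omega$ is a single link. Any other bond stands for a path of one or more soft edges of $\m$. Therefore
\begin{equation}\label{eq:quotient}
\m\text{ is obtained from }\h/\omega\text{ by subdividing edges and attaching finite pendant paths.}
\end{equation}
For example, the factor $\xa\,\xb\xb\,\xb\xb\,\xA$ gives a vertex of degree five, while $\xa\underline{\xa}\,\xb\xb\,\underline{\xA}\,\xb\xb\,\xA$ gives two vertices joined by a soft edge. Both give a path of five hard darts in $\h$. They differ only in whether the second bond of this path belongs to $\omega$.

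If $w_0=\xb$, the dart $0$ is hard. We then number the hard darts increasingly by $\Z$, giving $0$ the number $0$. To condition on $\h$ will mean to condition on this numbered graph and its set of bonds.

\begin{prop}\label{prop:split}
Let $p<1$ and $c=\theta(\xa)\theta(\xA)>0$. Conditionally on $W_0=\xb$, the following hold almost surely.
\begin{enumerate}
\item The graph $\h$ is recurrent.
\item Given $\h$, any $k$ distinct bonds all lie in $\omega$ with probability at most $(1+c)^{-k}$.
\end{enumerate}
\end{prop}

\begin{proof}
1. For this part, do not condition on $W_0$, keep the original positions, and add the soft darts to $\h$ as isolated vertices. This gives a random graph on $\Z$ with a translation invariant law. Let $U$ be uniform in $\{1,\dots,n\}$, and let $\Gamma_n$ be its component in the subgraph induced by $[1,n]$. Then $\Gamma_n$ is uniformly rooted at $U$. It has the law of the component of $0$ in the subgraph induced by $[1-U,n-U]$, so it converges locally to the component of $0$ in the whole graph. By Theorem \ref{thm:BS} this component is recurrent. When $W_0=\xb$, it is $\h$.

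2. Fix a pair $e$ of numbers. Let $w$ be a good word with $w_0=\xb$ in which $e$ is a bond of $\omega$. Its ends are successive darts $s<t$ of some vertex $x$. Define $Tw$ by inserting an $\xa$ just after position $x$ and an $\xA$ just before position $t$, and reindexing so that the letter $w_0$ stays at $0$.

In $w$, every $\xA$ or $\xF$ strictly between $x$ and $t$ takes a burger more recent than $x$, and $x$ is the most recent hamburger in the stack at time $t$. So the new $\xa$ waits on the stack until the new $\xA$ removes it, and all other matches are unchanged. The new edge is soft. No old edge changes status, because only two old letters get a new predecessor: $w_{x+1}$, which is again preceded by an $\xa$, and $w_t$, which was hard and is now preceded by an $\xA$. The darts of $x$ up to $s$ pass to the new vertex. Thus $\widehat\m$ changes only in that the link $\{s,t\}$ is replaced by a link, a soft edge and a link. In other words,
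\[
T\text{ leaves }\h\text{ unchanged and replaces }\omega\text{ by }\omega\setminus\{e\}.
\]

The map $T$ is injective: to recover $w$, delete the letter just before the later end of $e$, and its partner. On each of the countably many sets where $(x,t)$ is fixed, $T$ inserts two given letters at given places, and so multiplies the product measure by $c$. Hence $\PP(TS)=c\,\PP(S)$ for every measurable subset $S$ of its domain.

Let $E\subset\{W_0=\xb\}$ be an event determined by $\h$ and $\omega\setminus\{e\}$. Then $T$ maps $E\cap\{e\in\omega\}$ into $E\cap\{e\notin\omega\}$, so
\[
\PP(E,\,e\notin\omega)\ge c\,\PP(E,\,e\in\omega),\qquad\text{that is,}\qquad \PP(E,\,e\in\omega)\le\frac{\PP(E)}{1+c}.
\]
Apply this to the $k$ bonds in turn.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Convergence and self-duality.}
By Theorem \ref{thm:bij} and invariance under uniform re-rooting, $\QQ_n^{(q)}$ is the law of the map encoded by $W_{[1,2n]}$ given $D_n$, rooted at a uniform dart $U$. Fix $R$ and $L$. By Proposition \ref{prop:words}, we can couple the $2L+1$ letters around $U$ with an unconditioned copy of $W_{[-L,L]}$ so that they agree with probability tending to one. By (c), the total variation distance between the laws of the balls of radius $R$ under $\QQ_n^{(q)}$ and $\QQ_\infty^{(q)}$ is at most $\PP(L_R(W)>L)+o(1)$. Letting $n\to\infty$ and then $L\to\infty$ proves the convergence.

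By (b) the faces of the limit are finite. So duality, like the two root moves, is almost surely continuous at the limit, and all three preserve $\QQ_\infty^{(q)}$.

\paragraph{One-endedness.}
Let $S$ be a finite set of vertices, and choose $r$ such that all their darts lie in $(-r,r)$. By (b), each of the sets $\{v(t):t\ge r\}$ and $\{v(t):t\le -r\}$ is connected. They avoid $S$, and together they contain all but finitely many vertices. The stack at time $r$ is infinite, so there is an edge $\{j,\phi(j)\}$ with $j\le-r$ and $\phi(j)\ge r$. This edge joins the two sets. Hence $\m\setminus S$ has exactly one infinite component.

\paragraph{Recurrence.}
Let $q<\infty$, so that $p<1$. On the event $W_0=\xb$, Proposition \ref{prop:split} allows us to apply Lemma \ref{lem:contract} conditionally on $\h$. So $\h/\omega$ is almost surely recurrent, and by \eqref{eq:quotient} so is $\m$. By translation, the same holds on each event $W_t=\xb$, and almost surely one of these occurs.

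If $q=\infty$, every order takes the top burger of the stack, so every cheeseburger edge is a self-loop. The hamburger edges join each vertex $x$ to the single earlier vertex $v(x)$, so they contain no cycle. Thus $\m$ is a one-ended tree with self-loops. It is recurrent, since each edge of the infinite ray from the root separates the root from infinity.

\paragraph{Mutual singularity.}
Let $\mu$ and $\nu$ be the laws of $\m$ for two distinct values of $q$. By (a), the root vertex has degree one exactly when $W_{-1}=\xa$ and $W_0\in\{\xA,\xF\}$. This has probability $(1+p)/16$, so $\mu\ne\nu$.

Let $h=d\mu/d(\mu+\nu)$. The two root moves are bijections preserving $\mu$ and $\nu$, so they preserve $h$ almost everywhere. By (b), translating the word by one step performs one of these two moves. So for either value of $q$, the variable $h(\m)$ is an almost surely translation invariant function of $W$, and is therefore constant. Say $h=\beta$ $\mu$-almost everywhere and $h=\beta'$ $\nu$-almost everywhere. If $\beta=\beta'$, then $\mu=\beta(\mu+\nu)$, which forces $\mu=\nu$. Hence $\beta\ne\beta'$, and the set $\{h=\beta\}$ has $\mu$-measure one and $\nu$-measure zero. \qed

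\paragraph{Remark.}
A reader who prefers to quote \cite{GGN13} can skip Lemma \ref{lem:contract} and Section \ref{sub:split}, because Chen's bound on the root degree for $p<1$ also has a short proof. For $t\ge0$, the event $v(t)=v(0)$ depends only on the letters before $t$, and on this event $W_t=\xA$ makes $t$ the last dart of $v(0)$. So $v(0)$ has at least $d$ darts in $[0,\infty)$ with probability at most $(1-\theta(\xA))^{d-1}$. By translation invariance,
\[
\PP(\deg v(0)=d)=d\,\PP\big(\deg v(0)=d,\ 0\text{ is the first dart of }v(0)\big)\le d\,(1-\theta(\xA))^{d-1}.
\]

\end{document}
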